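\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\Clim}{\mathop{\text{\rm C-lim}}}
\newcommand{\Climsup}{\mathop{\text{\rm C-limsup}}}

\title{A short proof of the joint ergodicity criterion\\
along generalized linear functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergelson, Leibman and Son proved that commuting generalized linear sequences
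$\T_1,\dots,\T_k$ of measure preserving transformations are jointly ergodic
exactly when $\T_1\times\dots\times\T_k$ and all $\T_i^{-1}\T_j$, $i\ne j$, are
ergodic. We derive this theorem, for an arbitrary F{\o}lner sequence, from the
Cauchy--Schwarz and van der Corput inequalities and the Koopman--von Neumann
decomposition. The only property of a generalized linear function that we use is
$\varphi(n)=an+O(1)$, so the criterion holds for all integer sequences of this form.
\end{abstract}

\section{Introduction}

Consider invertible measure preserving transformations of an arbitrary probability
space $(X,\mathcal B,\mu)$, acting on functions by $Tf=f\circ T$. On the way to
Szemer\'edi's theorem, Furstenberg \cite{Fu} showed that if $T$ is weakly mixing and
$T_i=T^i$, then
\[
\frac1N\sum_{n=1}^N T_1^nf_1\cdots T_k^nf_k\longrightarrow\prod_{i=1}^k\int f_i\,d\mu
\quad\text{in $L^2(X)$, for all $f_1,\dots,f_k\in L^\infty(X)$.}
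\]
Berend and Bergelson found all commuting transformations with this property.

\begin{theorem}[\cite{BB1}]\label{BB}
For commuting $T_1,\dots,T_k$, the convergence above holds if and only if
$T_1\times\dots\times T_k$ and all $T_i^{-1}T_j$, $i\neq j$, are ergodic.
\end{theorem}

One can ask the same question about other sequences of transformations and other
averages. Fix a F{\o}lner sequence $(\Phi_N)$ in $\Z$: the sets $\Phi_N$ are finite and
nonempty, and $|(\Phi_N+h)\triangle\Phi_N|=o(|\Phi_N|)$ for each $h$. Write
$\E_{n\in A}$ for the average over a finite set $A$, and put
\[
\Clim_n u_n=\lim_{N\to\infty}\E_{n\in\Phi_N}u_n,\qquad
\Climsup_n u_n=\limsup_{N\to\infty}\E_{n\in\Phi_N}u_n .
\]
Limits of functions are taken in the $L^2$ norm.

\begin{definition}
Sequences $\T_1(n),\dots,\T_k(n)$, $n\in\Z$, of measure preserving transformations are
\emph{jointly ergodic} if
\begin{equation}\label{JE}
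\Clim_n\prod_{i=1}^k\T_i(n)f_i=\prod_{i=1}^k\int f_i\,d\mu
\end{equation}
whenever $f_1,\dots,f_k\in L^\infty(X)$. When $k=1$ the sequence is called
\emph{ergodic}; in this case \eqref{JE} extends to all $f_1\in L^2(X)$.
\end{definition}

The \emph{generalized linear functions} form the smallest vector space of functions
$\R\to\R$ that contains every $ax+b$ and contains the integer part $[\varphi]$ of each of
its elements $\varphi$. A \emph{generalized linear sequence} in a commutative group $G$ is
a sequence
\begin{equation}\label{GL}
\T(n)=T_1^{\varphi_1(n)}\cdots T_r^{\varphi_r(n)},\qquad n\in\Z,
\end{equation}
with $T_j\in G$ and with generalized linear $\varphi_j$ that map $\Z$ into $\Z$. The main
result of Bergelson, Leibman and Son \cite{BLS} is the following extension of
Theorem~\ref{BB}.

\begin{theorem}[{\cite[Theorems 0.7 and 5.4]{BLS}}]\label{BLS}
Let $\T_1,\dots,\T_k$ be generalized linear sequences in a commutative group of measure
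preserving transformations of $X$. They are jointly ergodic if and only if
$\T_1\times\dots\times\T_k$ is ergodic on $X^k$ and $\T_i^{-1}\T_j$ is ergodic on $X$
whenever $i\ne j$.
\end{theorem}

The proof in \cite{BLS} depends on the fine structure of generalized linear functions.
Their bounded parts are represented by piecewise linear functions on tori. This yields
Besicovitch almost periodicity, the existence of Ces\`aro limits, and a Bohr set of shifts
$h$ for which $\T(n+h)\T(n)^{-1}$ takes a single value for most $n$. A separate van der
Corput argument and an embedding into unitary flows then show that an ergodic generalized
linear sequence is weakly mixing on the orthocomplement of the eigenfunctions. Analogous
criteria have since been obtained for polynomials \cite{FK2} and for a wide class of Hardy
sequences \cite{DKKST}. They rest on Host--Kra seminorm estimates and the general joint
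ergodicity theorems of \cite{F,FK1}; see the survey \cite{K}. We know of no earlier proof
of Theorem~\ref{BLS} other than the original one.

The proof given here uses neither the fine structure nor the seminorms. It applies to the
following larger class of sequences.

\begin{definition}
A sequence $\T$ in a commutative group is \emph{quasi-linear} if its \emph{defect set}
\[
\bigl\{\T(n+h)\T(n)^{-1}\T(h)^{-1}:n,h\in\Z\bigr\}
\]
is finite. (Such maps are also known as quasi-homomorphisms.)
\end{definition}

\begin{theorem}\label{main}
Let $\T_1,\dots,\T_k$ be quasi-linear sequences in a commutative group $G$ of measure
preserving transformations of $X$. They are jointly ergodic if and only if
$\T_1\times\dots\times\T_k$ is ergodic on $X^k$ and $\T_i^{-1}\T_j$ is ergodic on $X$
whenever $i\ne j$.
\end{theorem}

A sequence \eqref{GL} is quasi-linear as soon as its exponents are integers of the form
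$a_jn+O(1)$. Thus Theorem~\ref{main} contains Theorem~\ref{BLS}. It also adds all bounded
perturbations of linear sequences to the classes sought in \cite[Problem 1]{DKS}; this
appears to be new.

Here is the idea. The van der Corput inequality leads to integrals
$\int\prod_i\T_i(n)g_i\,d\mu$ in which the functions $g_i$ depend on $n$ through the
defect. We make no attempt to control the defect. We take absolute values and sum over its
finitely many possible values. To remove the absolute values we use the inequality
\[
\Bigl|\int v\,d\mu\Bigr|\le\Bigl\|\frac1m\sum_{a=1}^mS_av\Bigr\|_2,
\qquad S_1,\dots,S_m\in G .
\]
Since the $S_a$ commute with the $\T_i(n)$, expanding the square produces integrals of the
same form and the same length as before, and the induction hypothesis evaluates their
averages.

Several ingredients are borrowed. The outer scheme consists of splitting off the
eigenfunctions, applying the van der Corput trick, and inducting on $k$ by passing to the
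sequences $\T_1^{-1}\T_i$. We take it from \cite{BLS}, together with the treatment of
eigenvalues; it goes back to \cite{BB1,Be}. Summing over the values of a bounded error is
routine in work on Hardy sequences (see, for instance, \cite{T,DKS}). Identity
\eqref{swap} below is the one behind the permutation symmetry of Host's box seminorms
\cite{H}. Our contribution is to observe that these devices, together with the inequality
above, make the structure theory unnecessary.

Section~\ref{S1} reduces Theorem~\ref{BLS} to Theorem~\ref{main}. Section~\ref{S2} recalls
two classical lemmas, with proofs; the most advanced fact we quote is the spectral theorem
for commuting unitary operators. Section~\ref{S3} concerns arbitrary sequences in $G$, and
Section~\ref{S4} proves Theorem~\ref{main}. We do not discuss the further results of
\cite{BLS} on primes, flows and noncommuting sequences.

\section{Generalized linear and quasi-linear sequences}\label{S1}

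\begin{lemma}\label{ql}
Every generalized linear sequence is quasi-linear. So is every sequence \eqref{GL} in which
$\varphi_j\colon\Z\to\Z$ and $\varphi_j(n)=a_jn+O(1)$, $a_j\in\R$.
\end{lemma}

\begin{proof}
The functions of the form $ax+O(1)$ make up a vector space that contains the linear
functions and is closed under taking the integer part. Hence it contains all generalized
linear functions. If $\varphi_j(n)=a_jn+O(1)$ is integer valued, then
$\varphi_j(n+h)-\varphi_j(n)-\varphi_j(h)$ is a bounded integer, so it takes finitely many
values.
\end{proof}

Generalized linear functions play no further role in the proof. Note that if
$\T_1,\dots,\T_k$ are quasi-linear in $G$, then so is each $\T_i^{-1}\T_j$, and
$\T_1\times\dots\times\T_k$ is quasi-linear in $G^k$.

If $\T$ has defect set $F$, then $\T(n+1)\T(n)^{-1}\in\T(1)F$, so $\T$ takes values in the
group generated by $\T(1)$ and $F$. In Theorem~\ref{main} we may therefore take $G$ to be
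finitely generated. Moreover, either side of the asserted equivalence implies that $\T_1$
is ergodic, and hence that all $G$-invariant functions are constant. Accordingly,
\emph{from now on $G$ is a finitely generated commutative group acting ergodically on
$X$}. The group $G^k$ acting on $X^k$ has the same properties.

\section{The van der Corput trick, eigenfunctions, and weak mixing}\label{S2}

\begin{lemma}[van der Corput]\label{vdC}
Any bounded sequence $(u_n)$ in a Hilbert space satisfies
\[
\limsup_{N\to\infty}\bigl\|\E_{n\in\Phi_N}u_n\bigr\|^4
\le\Climsup_h\,\Climsup_n|\langle u_{n+h},u_n\rangle|^2 .
\]
\end{lemma}

\begin{proof}
Choose a subsequence $(\Psi_j)$ of $(\Phi_N)$ along which $\|\E_{n\in\Phi_N}u_n\|$ tends to
its upper limit $L$ and $\gamma(h)=\lim_j\E_{n\in\Psi_j}\langle u_{n+h},u_n\rangle$ exists
for every $h$. By the F{\o}lner property,
$\lim_j\E_{n\in\Psi_j}\langle u_{n+h},u_{n+h'}\rangle=\gamma(h-h')$. So $\gamma$ is positive
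definite, and $\gamma(h)=\int z^h\,d\nu(z)$ for a finite measure $\nu$ on the unit circle.
For each $M$,
\[
L^2=\lim_j\bigl\|\E_{n\in\Psi_j}\E_{h\in\Phi_M}u_{n+h}\bigr\|^2
\le\lim_j\E_{n\in\Psi_j}\bigl\|\E_{h\in\Phi_M}u_{n+h}\bigr\|^2
=\int\bigl|\E_{h\in\Phi_M}z^h\bigr|^2d\nu(z).
\]
Since $\Clim_hz^h=0$ for $z\ne1$, letting $M\to\infty$ gives
$L^2\le\nu(\{1\})=\Clim_h\gamma(h)$. By Cauchy--Schwarz, $L^4\le\Climsup_h|\gamma(h)|^2$ and
$|\gamma(h)|^2\le\Climsup_n|\langle u_{n+h},u_n\rangle|^2$.
\end{proof}

By an \emph{eigenfunction} we mean a function $f$ with $|f|=1$ and $Sf=\chi(S)f$ for all
$S\in G$, where $\chi$ is a character of $G$, the \emph{eigenvalue} of $f$. By ergodicity,
the requirement $|f|=1$ is only a normalization. The eigenfunctions form a multiplicative
group, and so do the eigenvalues. If $\chi=1$ then $f$ is constant; otherwise
$\int f\,d\mu=0$.

Given $S_1,\dots,S_m\in G$, not necessarily distinct, we write $\E_a$ and $\E_{a,b}$ for
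averages over $a,b\in\{1,\dots,m\}$. Call a function $f$ \emph{weakly mixing} if $|f|\le1$,
$\int f\,d\mu=0$, and
\[
\E_{a,b}|\langle S_af,S_bf\rangle|^2
\]
can be made arbitrarily small by a choice of $m$ and of $S_1,\dots,S_m\in G$.

\begin{lemma}[Koopman--von Neumann, cf.\ \cite{KvN}]\label{KvN}
The eigenfunctions and the weakly mixing functions together span a dense subspace of
$L^2(X)$.
\end{lemma}

\begin{proof}
The span of the eigenfunctions is a unital algebra of bounded functions, closed under
conjugation. So it is dense in $L^2(\K)$, where $\K$ is the $\sigma$-algebra it generates.
It remains to check that $f=g-\E(g\,|\,\K)$ is weakly mixing when $|g|\le\frac12$. Clearly
$|f|\le1$ and $\int f\,d\mu=0$. Let $v\mapsto S_v$ be a homomorphism of $\Z^d$ onto $G$, and
let $\sigma$ be the spectral measure of $f$ on $\R^d/\Z^d$. As $f$ is orthogonal to all
eigenfunctions, $\sigma$ has no atoms. Hence, for $Q_M=\{1,\dots,M\}^d$ and $M\to\infty$,
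\[
\E_{v,w\in Q_M}|\langle S_vf,S_wf\rangle|^2
=\iint\bigl|\E_{v\in Q_M}e^{2\pi i\,v\cdot(\theta-\theta')}\bigr|^2
d\sigma(\theta)\,d\sigma(\theta')
\longrightarrow(\sigma\times\sigma)\{\theta=\theta'\}=0.\qedhere
\]
\end{proof}

\section{Arbitrary sequences of transformations}\label{S3}

In this section $\T_1,\dots,\T_k$ are any sequences in $G$.

\begin{definition}
The sequences $\T_1,\dots,\T_k$ are \emph{independent on average} if
\[
\Clim_n\int\prod_{i=1}^k\T_i(n)g_i\,d\mu=\prod_{i=1}^k\int g_i\,d\mu
\qquad\text{for all }g_1,\dots,g_k\in L^\infty(X).
\]
A sequence $\T$ is \emph{weakly ergodic} if $\T$ and the constant sequence $\mathrm{Id}$
are independent on average, that is, if
$\Clim_n\int\T(n)f\cdot g\,d\mu=\int f\,d\mu\int g\,d\mu$ for all $f,g\in L^\infty(X)$.
\end{definition}

The next lemma takes the place of the structure theory.

\begin{lemma}\label{CS}
If $\T_1,\dots,\T_k$ are independent on average, then for all $g_1,\dots,g_k\in L^\infty(X)$
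and $S_1,\dots,S_m\in G$,
\[
\Climsup_n\Bigl|\int\prod_{i=1}^k\T_i(n)g_i\,d\mu\Bigr|^2
\le\E_{a,b}\prod_{i=1}^k\langle S_ag_i,S_bg_i\rangle .
\]
\end{lemma}

\begin{proof}
Put $v_n=\prod_i\T_i(n)g_i$. The functions $v_n$ and $\E_aS_av_n$ have the same integral, and
$G$ is commutative, so
\[
\Bigl|\int v_n\,d\mu\Bigr|^2\le\int|\E_aS_av_n|^2d\mu
=\E_{a,b}\int\prod_{i=1}^k\T_i(n)\bigl(S_ag_i\cdot S_b\bar g_i\bigr)\,d\mu .
\]
Now average over $n$ and apply the hypothesis to each of the $m^2$ terms.
\end{proof}

On eigenfunctions, everything is decided by the following condition:
\begin{equation}\tag{E}\label{E}
\Clim_n\prod_{i=1}^k\chi_i(\T_i(n))=0
\quad\text{for any eigenvalues $\chi_1,\dots,\chi_k$, not all equal to $1$.}
\end{equation}

\begin{lemma}\label{eig}
Condition \eqref{E} holds if $\T_1,\dots,\T_k$ are jointly ergodic, and also if
$\T_1\times\dots\times\T_k$ is weakly ergodic. Conversely, \eqref{E} implies that for any
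eigenfunctions $f_1,\dots,f_k$ both $\Clim_n\prod_i\T_i(n)f_i$ and
$\Clim_n\bigotimes_i\T_i(n)f_i$ exist and equal $\prod_i\int f_i\,d\mu$.
\end{lemma}

\begin{proof}
Let $f_i$ have eigenvalue $\chi_i$. If all $\chi_i=1$, the $f_i$ are constant and there is
nothing to prove. Otherwise $\prod_i\int f_i\,d\mu=0$. With
$\lambda(n)=\prod_i\chi_i(\T_i(n))$ we have
\[
\prod_i\T_i(n)f_i=\lambda(n)\prod_if_i,\qquad
\bigotimes_i\T_i(n)f_i=\lambda(n)\bigotimes_if_i .
\]
Both $\prod_if_i$ and $\bigotimes_if_i$ have modulus $1$. So the averages of either sequence
tend to $0$, weakly or in norm, if and only if $\Clim_n\lambda(n)=0$.
\end{proof}

\begin{proposition}\label{prod}
If $\T_1,\dots,\T_k$ are weakly ergodic and satisfy \eqref{E}, then
$\T_1\times\dots\times\T_k$ is weakly ergodic.
\end{proposition}

\begin{proof}
By Lemma~\ref{KvN} and the density of the span of tensor products in $L^2(X^k)$, it is enough
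to prove that
\begin{equation}\label{tens}
\Clim_n\prod_{i=1}^k\int\T_i(n)f_i\cdot g_i\,d\mu=\prod_{i=1}^k\int f_i\,d\mu\int g_i\,d\mu
\end{equation}
when $|g_i|\le1$ and each $f_i$ is an eigenfunction or is weakly mixing. If all $f_i$ are
eigenfunctions, use Lemma~\ref{eig}. If some $f_j$ is weakly mixing, Lemma~\ref{CS} for the
pair $\T_j,\mathrm{Id}$ gives
\[
\Climsup_n\Bigl|\int\T_j(n)f_j\cdot g_j\,d\mu\Bigr|^2
\le\E_{a,b}|\langle S_af_j,S_bf_j\rangle|
\le\bigl(\E_{a,b}|\langle S_af_j,S_bf_j\rangle|^2\bigr)^{1/2}.
\]
The last expression can be made arbitrarily small, so the first is $0$. The other factors in
\eqref{tens} are bounded by $1$, and $\int f_j\,d\mu=0$. Thus both sides of \eqref{tens}
vanish.
\end{proof}

\section{Joint ergodicity of quasi-linear sequences}\label{S4}

We first pass from convergence of integrals to convergence in norm. For earlier statements
of this kind see \cite[Theorem 2.1]{BB2} and \cite[Theorem 8.1]{BLS}.

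\begin{proposition}\label{norm}
Let $\T_1,\dots,\T_k$ be quasi-linear sequences in $G$. If they are independent on average
and $\T_1\times\dots\times\T_k$ is weakly ergodic, then they are jointly ergodic.
\end{proposition}

\begin{proof}
When the other functions are bounded and fixed, the difference
$\E_{n\in\Phi_N}\prod_i\T_i(n)f_i-\prod_i\int f_i\,d\mu$ is a linear function of
$f_j\in L^2(X)$, with operator norm bounded uniformly in $N$. Applying Lemma~\ref{KvN} to one
variable at a time, we see that it is enough to prove \eqref{JE} when each $f_i$ is an
eigenfunction or is weakly mixing. Lemma~\ref{eig} covers the case where all $f_i$ are
eigenfunctions. So suppose that some $f_j$ is weakly mixing, and put
$u_n=\prod_i\T_i(n)f_i$. We must show that $\Clim_nu_n=0$.

Let $F\subseteq G^k$ be the defect set of $\T_1\times\dots\times\T_k$. For $h\in\Z$ and
$R=(R_1,\dots,R_k)\in F$ put
\[
g_{i,h,R}=\T_i(h)R_if_i\cdot\bar f_i .
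\]
For any $n$ and $h$ there is $R\in F$ such that $\T_i(n+h)=\T_i(n)\T_i(h)R_i$ for all $i$,
and for this $R$ we have $\langle u_{n+h},u_n\rangle=\int\prod_i\T_i(n)g_{i,h,R}\,d\mu$.
Therefore
\[
|\langle u_{n+h},u_n\rangle|^2
\le\sum_{R\in F}\Bigl|\int\prod_{i=1}^k\T_i(n)g_{i,h,R}\,d\mu\Bigr|^2 .
\]
Fix $S_1,\dots,S_m\in G$. By Lemma~\ref{CS}, for every $h$,
\begin{equation}\label{inn}
\Climsup_n|\langle u_{n+h},u_n\rangle|^2
\le\sum_{R\in F}\E_{a,b}\prod_{i=1}^k\langle S_ag_{i,h,R},S_bg_{i,h,R}\rangle .
\end{equation}
Put $f_{i,a,b}=S_af_i\cdot S_b\bar f_i$. Regrouping the four factors, we get
\begin{equation}\label{swap}
\begin{aligned}
\langle S_ag_{i,h,R},S_bg_{i,h,R}\rangle
&=\int S_a\T_i(h)R_if_i\cdot S_a\bar f_i\cdot S_b\T_i(h)R_i\bar f_i\cdot S_bf_i\,d\mu\\
&=\int\T_i(h)(R_if_{i,a,b})\cdot\overline{f_{i,a,b}}\,d\mu .
\end{aligned}
\end{equation}
The functions $R_if_{i,a,b}$ and $\overline{f_{i,a,b}}$ do not depend on $h$. So the weak
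ergodicity of $\T_1\times\dots\times\T_k$ gives
\[
\Clim_h\prod_{i=1}^k\langle S_ag_{i,h,R},S_bg_{i,h,R}\rangle
=\prod_{i=1}^k\Bigl|\int f_{i,a,b}\,d\mu\Bigr|^2
=\prod_{i=1}^k|\langle S_af_i,S_bf_i\rangle|^2 .
\]
The right-hand side of \eqref{inn} is a finite sum, so we may average it over $h$ term by
term. By Lemma~\ref{vdC}, and since all $|f_i|\le1$,
\[
\limsup_{N\to\infty}\bigl\|\E_{n\in\Phi_N}u_n\bigr\|_2^4
\le|F|\cdot\E_{a,b}|\langle S_af_j,S_bf_j\rangle|^2 .
\]
This holds for every choice of $S_1,\dots,S_m$, and $f_j$ is weakly mixing. Hence the
left-hand side is $0$.
\end{proof}

A single sequence is always independent on average, so the case $k=1$ reads as follows.

\begin{corollary}\label{weak}
A weakly ergodic quasi-linear sequence in $G$ is ergodic.
\end{corollary}

Theorem~\ref{main}, and with it Theorem~\ref{BLS}, is the equivalence of (i) and (ii) in the
next statement.

\begin{theorem}\label{three}
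For quasi-linear sequences $\T_1,\dots,\T_k$ in $G$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\T_1,\dots,\T_k$ are jointly ergodic;
\item[\rm(ii)] $\T_1\times\dots\times\T_k$ and all $\T_i^{-1}\T_j$, $i\ne j$, are ergodic;
\item[\rm(iii)] all $\T_i$ and all $\T_i^{-1}\T_j$, $i\ne j$, are weakly ergodic, and
\eqref{E} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Each of {\rm(i)} and {\rm(ii)} implies {\rm(iii)}.} In both cases \eqref{E} holds by
Lemma~\ref{eig}, and taking all functions but one equal to $1$ shows that each $\T_i$ is
ergodic. The weak ergodicity of $\T_i^{-1}\T_j$ is immediate from (ii). It follows from (i)
because
\[
\int\T_i(n)^{-1}\T_j(n)f\cdot g\,d\mu=\int\T_j(n)f\cdot\T_i(n)g\,d\mu .
\]

\emph{{\rm(iii)} implies {\rm(ii)}.} The sequence $\T_1\times\dots\times\T_k$ is weakly
ergodic by Proposition~\ref{prod}. Apply Corollary~\ref{weak} to it (with $G^k$ acting on
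$X^k$) and to each $\T_i^{-1}\T_j$.

\emph{{\rm(iii)} implies {\rm(i)}.} We use induction on $k$; the case $k=1$ is
Corollary~\ref{weak}. Let $k\ge2$ and put $\U_i=\T_1^{-1}\T_i$ for $i=2,\dots,k$. These
quasi-linear sequences again satisfy (iii). Indeed, $\U_i$ and
$\U_i^{-1}\U_j=\T_i^{-1}\T_j$, $i\neq j$, are weakly ergodic, and \eqref{E} is inherited
because
\[
\prod_{i=2}^k\chi_i(\U_i(n))=\prod_{i=1}^k\chi_i(\T_i(n))
\qquad\text{for the eigenvalue }\chi_1=\overline{\chi_2\cdots\chi_k}.
\]
So $\U_2,\dots,\U_k$ are jointly ergodic. Since
\[
\int\prod_{i=1}^k\T_i(n)g_i\,d\mu=\int g_1\cdot\prod_{i=2}^k\U_i(n)g_i\,d\mu ,
\]
the sequences $\T_1,\dots,\T_k$ are independent on average. By Propositions~\ref{prod}
and~\ref{norm} they are jointly ergodic.
\end{proof}

\begin{remark}
As in \cite{BLS}, the criterion is proved for each F{\o}lner sequence separately, so it also
holds for uniform averages. It is noted in \cite[Remarks 4.4 and 5.5]{BLS} that for
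generalized linear sequences the conditions in the criterion do not depend on the F{\o}lner
sequence. That is a separate equidistribution fact, which we neither use nor reprove, and it
fails for quasi-linear sequences. For example, let $T$ interchange the points of a two-point
space, and let $\varphi(n)=n$ for $n\ge0$ and $\varphi(n)=2[n/2]$ for $n<0$. Then
$T^{\varphi(n)}$ is ergodic along $\{1,\dots,N\}$ but not along $\{-N,\dots,-1\}$.
\end{remark}

\begin{remark}
The error $O(1)$ in the exponents cannot be relaxed to $O(\log n)$. By
\cite[Theorem 1.10]{DKKST}, if $T$ is a mixing transformation of a nontrivial Lebesgue space
and $\Phi_N=\{1,\dots,N\}$, then $T^n$ and $T^{n+[\log_2n]}$ are jointly ergodic, although
$T^{[\log_2n]}$ is not ergodic.
\end{remark}

\end{document}
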